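\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of uniqueness for semilinear wave equations on metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avdonin, Lassas, Lu, Nursultanov and Oksanen proved that the Dirichlet-to-Neumann map of a cubic wave equation on a metric tree, known at all leaves but one, determines the tree, the potential and the time-dependent nonlinear coefficient. We give a short self-contained proof, based on one non-oscillating pulse and Gronwall's inequality. It determines the nonlinear coefficient on a larger set.
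\end{abstract}

\maketitle

\section{Introduction}

On the edges of a finite metric graph $\Omega$, consider the equation
\begin{equation}\label{eq}
(\partial_t^2-\partial_x^2)u+q(x)u+a(x,t)u^3=0\quad\text{for }0<t<T,\qquad u=0\quad\text{for }t\le 0 .
\end{equation}
Dirichlet data are prescribed at some vertices, and the derivative of $u$ is measured there.

\smallskip
\emph{Inverse Problem.} Do these measurements determine the graph, its edge lengths, and the coefficients $q$ and $a$?

\smallskip
Avdonin, Lassas, Lu, Nursultanov and Oksanen \cite{ALLNO} answered this for trees in which all leaves but one are accessible. Our aim is a simpler proof of their theorem.

\subsection{Inverse problems on trees and for nonlinear waves}

For $a=0$, the tree and the potential can be found by the leaf-peeling method of Avdonin and Kurasov \cite{AK}; see \cite{AZ} for data on a finite time interval. Avdonin and Nicaise \cite{AN} recover sources on trees by solving Volterra equations. For nonlinear equations the usual tool is the higher order linearization of Kurylev, Lassas and Uhlmann \cite{KLU}. In \cite{LLPT} it is combined with approximate delta waves to find $a(x,t)$ on an interval, with $q=0$ and data at both ends.

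The proof in \cite{ALLNO}, the only one we know, quotes the linear results for the tree and $q$. To find $a$, it linearizes in three parameters and integrates $a$ against four geometric optics solutions. These are reflected at the vertices. Most of the work lies in locating the intersections of the reflected rays, first for an interval, then for several kinds of stars, and finally for trees.

We keep the plan of \cite{ALLNO}, which is to linearize and then work from the leaves to the root. We replace the analysis of reflections by two classical devices, both of which solve the wave equation \emph{sideways}, with $x$ as the evolution variable. One is the construction of solutions with prescribed values at a node, known from control theory \cite{GL,LWG,SZ}. The other is layer stripping by continuation of Cauchy data \cite{BB,Sy}.

\subsection{Main result}

Let $\Omega$ be a finite metric tree with distance $d$ and set of leaves $\Gamma$. Fix a leaf $\gamma_0$, the \emph{root}, and put $\Gamma_0=\Gamma\setminus\{\gamma_0\}$. We write $\partial u$ for the derivative at a vertex along an edge, directed away from the vertex. At each vertex outside $\Gamma$ we impose the Kirchhoff-Neumann (KN) conditions: $u$ is continuous and the derivatives $\partial u$ sum to zero. Let $u^f$ solve \eqref{eq} with $u^f=f$ on $\Gamma_0$ and $u^f=0$ at $\gamma_0$. The Dirichlet-to-Neumann map is
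\[
\Lambda_Tf=\partial u^f|_{\Gamma_0\times(0,T)} .
\]
We need it only for small multiples of functions $f\in C_0^\infty((0,T);\R^{\Gamma_0})$. The coefficients are real, and $C^1$ means continuous and $C^1$ on each closed edge.

Say that $x$ is \emph{above} $y$ if $y$ lies on the path from $x$ to $\gamma_0$. The \emph{height} $h(y)$ is the largest distance from $y$ to a point above it. Thus $h=0$ on $\Gamma_0$, and
\begin{equation}\label{height}
h(x)+d(x,y)\le h(y)\quad\text{if $x$ is above $y$},\qquad h(\gamma_0)=D:=\max_{\gamma\in\Gamma_0}d(\gamma,\gamma_0).
\end{equation}

\begin{theorem}\label{main}
Let $q\in C^1(\Omega)$, $a\in C^1(\Omega\times[0,T])$ and $T>2D$. Then $\Lambda_T$ uniquely determines the metric tree $\Omega$ up to vertices of degree $2$, the potential $q$, and the coefficient $a$ on
\begin{equation}\label{domain}
\mathcal D=\{(x,t): h(x)\le t\le T-h(x)\}.
\end{equation}
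\end{theorem}

\begin{remark}
Theorem 1 of \cite{ALLNO} is the same statement with $\mathcal D$ replaced by
\[
\{(x,t): D+d(x,\gamma_0)\le t\le T-D+d(x,\gamma_0)\}.
\]
This set is contained in $\mathcal D$, since $h(x)\le D-d(x,\gamma_0)$. For an interval $[0,L]$ observed at $0$, it is $\{2L-x\le t\le T-x\}$, whereas $\mathcal D=\{x\le t\le T-x\}$ is all that finite speed of propagation allows. We prove uniqueness by comparing two sets of coefficients, and do not give a reconstruction formula.
\end{remark}

The idea is as follows. Solving sideways, we find boundary data for which the linear wave at the upper end of a given edge is \emph{exactly} a narrow bump, so there are no echoes to follow. If two sets of coefficients agree above that edge, the measurements can be carried sideways to the same vertex. This leaves a problem on one interval, which we solve by integrating along one characteristic. The same argument finds $q$, so we also prove the linear part of the theorem instead of quoting it.

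Section \ref{prel} collects standard facts on the linear equation, and Section \ref{pulses} constructs the pulses. Section \ref{lin} linearizes the problem and solves it on one edge. Theorem \ref{main} is proved in Section \ref{trees}. The direct problem is treated in Section \ref{direct}.

\section{Preliminaries}\label{prel}

\subsection{Branches and function spaces}

We erase all vertices of degree $2$. The functions $q$, $a$ and $\partial_ta$ remain continuous, and we use no other regularity. A point inside an edge is assigned degree $2$; the KN conditions there just say that $u$ is $C^1$ in $x$. An edge of length $l$ is parametrized by $x\in[0,l]$ starting from its upper end $p$, so that $h(x)=h(p)+x$ for $0\le x<l$.

A \emph{branch with base} $y\notin\Gamma_0$ is the closure of a component of $\Omega\setminus\{y\}$ lying above $y$. The only branch with base $y\in\Gamma_0$ is $\{y\}$. For a branch $B$ with base $y$, put $h(B)=\max_{x\in B}d(x,y)\le h(y)$.

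Let $\cH^1$ consist of the continuous functions on $\Omega$ that are $H^1$ on each edge, and $\cH^2$ of those that are $H^2$ on each edge and satisfy the KN conditions. Let $X=X(\Omega)$ be the Banach space of functions
\[
u\in C([0,T];\cH^2)\cap C^1([0,T];\cH^1)\cap C^2([0,T];L^2(\Omega)),\qquad u|_{t=0}=\partial_tu|_{t=0}=0,
\]
extended by zero to $t<0$. They are $C^1$ in $(x,t)$ on each closed edge. The \emph{Cauchy data} of $u$ at an end of an edge are the pair $(u,\partial u)$. We write $P=\partial_t^2-\partial_x^2+q$.

\subsection{The forward and sideways problems}

The following facts hold on every finite metric tree. Their standard proofs are given in Section \ref{direct}.

\begin{proposition}\label{forward}
Let $s>0$.

\textup{(a)} If $f\in C^\infty(\R;\R^\Gamma)$ vanishes for $t\le s$, there is a unique $v\in C^\infty(\R;\cH^2)$ with $Pv=0$, $v|_\Gamma=f$, and $v=0$ for $t\le s$.

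\textup{(b)} Let $z\in X$ vanish at a leaf $y$ for $t\le s$, and at the other leaves for all $t$. If $Pz=0$ on the set $\{t\le s+d(x,y)\}$, then $z=0$ on this set.
\end{proposition}

A solution as in (a) that vanishes at $\gamma_0$ will be called a \emph{wave}.

On an interval $[0,l]$, consider the triangles
\[
K(x,t)=\{(x',t'):0\le x'\le x-|t-t'|\}.
\]
Formulas \eqref{dalembert} and \eqref{char} below are classical for smooth $z$. By mollification they hold whenever $z$ is $C^1$ and $Pz$ is continuous, which we assume in the next lemma.

\begin{lemma}\label{side}
\textup{(a)} Any $\alpha,\beta\in C^\infty(\R)$ are the Cauchy data at $x=0$ of a solution $z\in C^\infty(\R;C^2[0,l])$ of $Pz=0$.

\textup{(b)} Let $K=K(x_0,t_0)$. If the Cauchy data of $z$ vanish on $K\cap\{x=0\}$, then
\[
\max_K|z|\le C\iint_K|Pz|,
\]
where $C$ depends only on $l$ and $\max|q|$.
\end{lemma}

\begin{proof}
D'Alembert's formula with $x$ and $t$ interchanged reads
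\begin{equation}\label{dalembert}
z(x,t)=\frac{\alpha(t-x)+\alpha(t+x)}2+\frac12\int_{t-x}^{t+x}\beta+\frac12\iint_{K(x,t)}(qz-Pz).
\end{equation}
With $Pz=0$ this is a Volterra equation, solvable by iteration. The iteration commutes with $\partial_t$, which gives (a). In (b), the function $N(x)=\max\{|z(x,t)|:(x,t)\in K\}$ satisfies $N(x)\le\frac12\iint_K|Pz|+l\max|q|\int_0^xN$, and Gronwall's inequality applies.
\end{proof}

\section{Pulses on metric trees}\label{pulses}

Fix $\chi\in C_0^\infty(0,1)$ with $0\le\chi\le1$ and $\chi(1/2)=1$. For $s>0$ and $0<\delta<1$, put
\[
\phi(t)=\chi\big((t-s)/\delta\big).
\]
All constants $C$ below are independent of $s$ and $\delta$.

\begin{lemma}\label{send}
Let $B$ be a branch with base $y\ne\gamma_0$, and let $s>h(B)$. There is a wave $v$ such that $v(y,t)=\phi(t)$, $v=0$ at the leaves outside $B$, and
\begin{equation}\label{support}
v(x,t)=0\quad\text{for}\quad
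\begin{cases}
t\le s-d(x,y), & x\in B,\\
t\le s+d(x,y), & x\notin B.
\end{cases}
\end{equation}
\end{lemma}

We call $v$ the \emph{pulse sent to $y$ through $B$}.

\begin{proof}
The closure of each component of $\Omega\setminus B$ is a tree with $y$ as a leaf. On it, solve the forward problem with the value $\phi$ at $y$ and zero at the other leaves. Proposition \ref{forward}(b) gives the second line of \eqref{support}. If $B=\{y\}$, we are done.

Otherwise the KN conditions at $y$ prescribe smooth Cauchy data on the segment of $B$ adjacent to $y$, and these vanish for $t\le s$. Solve sideways up to the next vertex. There, give each edge above the vertex the value just found and an equal share of the derivative required by the KN conditions, and solve sideways again. Continue until the leaves of $B$ are reached; they lie in $\Gamma_0$, where no condition has to be met. Lemma \ref{side}(b), applied on each edge in turn, gives the first line of \eqref{support}. In particular $v=0$ for $t\le s-h(B)$, so $v$ is a wave.
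\end{proof}

On an interval we use the coordinates $\xi=t-x$, $\eta=t+x$, and write $z[\xi,\eta]$ for the value of $z$ at the corresponding point. Since $\partial_t^2-\partial_x^2=2\partial_\xi(\partial_t+\partial_x)$, a function $z$ that vanishes for $t\le s+x$ satisfies
\begin{equation}\label{char}
(\partial_tz+\partial_xz)[\xi,\eta]=\frac12\int_s^\xi(Pz-qz)[\xi',\eta]\,d\xi' .
\end{equation}

\begin{lemma}\label{shape}
Let $v$ solve $Pv=0$ on $[0,l]$ and vanish for $t\le s+x$. Suppose that $v(0,t)=\phi(t)$ for $t\le\sigma$, where $s<\sigma\le s+2l$. Then, in the triangle $s\le\xi\le\eta\le\sigma$,
\[
|v(x,t)-\phi(t-x)|\le C\delta,\qquad|\partial_xv(0,t)+\phi'(t)|\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $N(\xi)=\max_{\xi\le\eta\le\sigma}|v[\xi,\eta]-\phi(\xi)|$. By \eqref{char} and $\int\phi\le\delta$,
\begin{equation}\label{slope}
|(\partial_tv+\partial_xv)[\xi,\eta]|\le C\delta+C\int_s^\xi N .
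\end{equation}
The left side is $2|\partial_\eta v|$, and $v[\xi,\xi]=\phi(\xi)$. Integration in $\eta$ gives $N(\xi)\le C\delta+C\int_s^\xi N$, so $N\le C\delta$ by Gronwall's inequality. The second estimate is now \eqref{slope} at $x=0$.
\end{proof}

\section{Linearization method}\label{lin}

Let $v$ be a wave and $f=v|_{\Gamma_0}$. By Proposition \ref{expansion} below,
\begin{equation}\label{linearize}
\Lambda_T(\varepsilon f)=\varepsilon\,\partial v-\varepsilon^3\,\partial w+O(\varepsilon^5)\quad\text{on }\Gamma_0\times(0,T),
\end{equation}
where $w\in X$ solves $Pw=av^3$, $w|_\Gamma=0$. Hence $\Lambda_T$ and $f$ determine $\partial v$ and $\partial w$ on $\Gamma_0\times[0,T]$. It does not matter whether $f$ vanishes near $T$, because cutting $f$ off after a time $T'<T$ changes neither $v$ nor $w$ before $T'$.

The next proposition is the core of the proof. We apply it with $m=1$ to find $q$ and with $m=3$ to find $a$. Fix an edge of length $l$ with upper end $p$, and a branch $B$ with base $p$. For $0<\lambda\le l$, put
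\[
\Delta=\{(x,t):0\le x\le\lambda,\ \ h(p)+x\le t\le T-h(p)-x\}.
\]

\begin{proposition}\label{edge}
Let $m\ge1$ be an integer, $q_1\in C[0,\lambda]$ and $b\in C([0,\lambda]\times[0,T])$. Suppose that for every pulse $v$ sent to $p$ through $B$ with $h(p)<s<T-h(p)$, there is $z\in C^1([0,\lambda]\times[0,T])$ such that
\begin{equation}\label{over}
\begin{cases}
(\partial_t^2-\partial_x^2+q_1)z=bv^m,\\
z(x,t)=0 & \text{for }t\le s+x,\\
z(0,t)=\partial_xz(0,t)=0 & \text{for }t\le T-h(p).
\end{cases}
\end{equation}
Then $b=0$ on $\Delta$.
\end{proposition}

\begin{proof}
Let $M(x)=\max\{|b(x,t)|:(x,t)\in\Delta\}$. Fix an interior point $(x_0,t_0)$ of $\Delta$ and take $s=t_0-x_0$, $\sigma=t_0+x_0$. The triangle $K=K(x_0,t_0)=\{s\le\xi\le\eta\le\sigma\}$ lies in $\Delta$. Lemma \ref{shape} gives $v^m=\phi(\xi)^m+O(\delta)$ on $K$, so the integral of $|v|^m$ over each vertical section of $K$ is at most $C\delta$. By Lemma \ref{side}(b),
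\[
\max_K|z|\le C\iint_K|bv^m|\le C\delta\int_0^{x_0}M .
\]
Now apply \eqref{char}, with the potential $q_1$, at the corner $(x,t)=(0,\sigma)$ of $K$. The left side vanishes by \eqref{over}, so
\[
\int_s^\sigma(bv^m)[\xi,\sigma]\,d\xi=\int_s^\sigma(q_1z)[\xi,\sigma]\,d\xi .
\]
Along this segment $x=(\sigma-\xi)/2$ runs over $[0,x_0]$. Inserting the estimates for $v^m$ and $z$, we obtain
\[
\Big|\int_s^\sigma b[\xi,\sigma]\,\phi(\xi)^m\,d\xi\Big|\le C\delta\int_0^{x_0}M .
\]
Divide by $\delta$ and let $\delta\to0$. The left side tends to $|b(x_0,t_0)|\int\chi^m$, and $C$ does not depend on $(x_0,t_0)$. Hence $M(x_0)\le C\int_0^{x_0}M$, and $M=0$ by Gronwall's inequality.
\end{proof}

\section{Inverse problem for trees}\label{trees}

We first carry the measurements from the leaves down a branch.

\begin{lemma}\label{down}
Let $B$ be a branch with base $y\notin\Gamma_0$, and let $z\in X(B)$ have zero Cauchy data on $(\Gamma_0\cap B)\times[0,T]$. Suppose that $Pz(x,t)=0$ for $x\in B\setminus\{y\}$ and $t\le T-h(x)$. Then $z$ has zero Cauchy data at $y$ for $t\le T-h(B)$.
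\end{lemma}

\begin{proof}
We use induction on the number of edges of $B$. Let $p$ be the first vertex of $B$ after $y$. On the segment $[p,y]$, the Cauchy data at $p$ vanish for $t\le T-h(p)$. For $p\in\Gamma_0$ this is assumed; otherwise it follows from the induction hypothesis for the branches with base $p$ and the KN conditions. By Lemma \ref{side}(b), $z=0$ on the segment for $t\le T-h(p)-x$. Finally, $h(p)+d(p,y)=h(B)$.
\end{proof}

As in this proof, if the assumptions hold on every branch with base $p$, then the Cauchy data at $p$ on the edge below $p$ vanish for $t\le T-h(p)$.

From now on, $(\tilde\Omega,\tilde q,\tilde a)$ is a second triple with the same set $\Gamma_0$ of accessible leaves and the same map $\Lambda_T$. The next proposition is the linear part of Theorem \ref{main}, which \cite{ALLNO} takes from \cite{AK,AZ}. A reader content to do likewise can skip its proof.

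\begin{proposition}\label{linear}
There is an isometry $\Omega\to\tilde\Omega$ that fixes $\Gamma_0$ pointwise and carries $q$ to $\tilde q$.
\end{proposition}

\begin{proof}
Call branches $B\subset\Omega$ and $\tilde B\subset\tilde\Omega$ \emph{matched} if some isometry between them takes the base $y$ to the base $\tilde y$, fixes the leaves in $\Gamma_0$, and carries $q$ to $\tilde q$. Given a wave $v$ on $\Omega$, let $\tilde v$ be the wave on $\tilde\Omega$ with the same values on $\Gamma_0$. By \eqref{linearize}, $\partial v=\partial\tilde v$ on $\Gamma_0\times[0,T]$. For matched branches, Lemma \ref{down} applied to $v-\tilde v$ shows that
\begin{equation}\label{same}
\text{$v$ and $\tilde v$ have the same Cauchy data at the bases for $t\le T-h(B)$.}
\end{equation}
If moreover $v$ is a pulse sent through $B$ and $s<T-h(B)$, then $\tilde v$ vanishes at $\tilde y$ for $t\le s$ and at all leaves outside $\tilde B$. So Proposition \ref{forward}(b) gives
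\begin{equation}\label{late}
\tilde v(x,t)=0\quad\text{for }x\notin\tilde B,\ \ t\le s+d(x,\tilde y).
\end{equation}

We claim that, for each edge $e$, the branch formed by $e$ and everything above it is matched with a branch whose base has the same degree. For the edge at the root, this is the proposition. We assume the claim for the edges above $e$, and let $p$ be the upper end of $e$. In Steps 1 and 3 we take $s=T/2$ and $\delta$ small, so that $D<s<s+\delta<T-D$.

\emph{Step 1: The upper end.} If $p\in\Gamma_0$, put $\tilde p=p$. Otherwise the branches $B_1,\dots,B_k$ with base $p$ are matched with branches $\tilde B_i$ whose bases $\tilde p_i$ have degree $k+1$. Suppose that $\tilde p_i\ne\tilde p_1$. Then $\tilde p_i\notin\tilde B_1$, since otherwise $\tilde B_i\subset\tilde B_1$, although their leaves in $\Gamma_0$ are disjoint. Send a pulse to $p$ through $B_1$. By \eqref{same} for $B_i$, we have $\tilde v(\tilde p_i,s+\delta/2)=1$, which contradicts \eqref{late} for small $\delta$. Hence all the $\tilde p_i$ are one vertex $\tilde p$. By its degree, the $\tilde B_i$ are all the branches with base $\tilde p$.

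\emph{Step 2: The potential.} Let $\tilde e$ be the edge below $\tilde p$, and let $\lambda$ be the smaller of the lengths of $e$ and $\tilde e$. For a pulse $v$ sent to $p$ with $h(p)<s<T-h(p)$, put $z=\tilde v-v$ on $[0,\lambda]$. Then $(\partial_t^2-\partial_x^2+\tilde q)z=(q-\tilde q)v$. The second condition in \eqref{over} follows from \eqref{support} and \eqref{late}, and the third from \eqref{same} and the KN conditions. Proposition \ref{edge} with $m=1$ gives $q=\tilde q$ on $[0,\lambda]$.

\emph{Step 3: The lower end.} The points $y\in e$ and $\tilde y\in\tilde e$ with coordinate $\lambda$ are now the bases of matched branches $B$ and $\tilde B$, both of height at most $D$. We show that their degrees $n$ and $\tilde n$ agree. This is clear if both are $1$, so by symmetry let $n\ge2$. Send a pulse to $y$ through $B$. By \eqref{same}, $\tilde v(\tilde y,t)=\phi(t)$ for $t\le s+\delta$; in particular $\tilde y$ is not the root. By \eqref{support} and \eqref{late}, Lemma \ref{shape} applies with $\sigma=s+\delta$ on every segment that leaves $y$ outside $B$, or $\tilde y$ outside $\tilde B$. So, for $s\le t\le s+\delta$, the KN conditions show that the derivatives of $v$ along $B$ and of $\tilde v$ along $\tilde B$ at the bases are
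\[
(n-1)\phi'+O(\delta)\qquad\text{and}\qquad(\tilde n-1)\phi'+O(\delta).
\]
They are equal by \eqref{same}, and $\max|\phi'|\ge1/\delta$. Thus $n=\tilde n$. One of $y,\tilde y$ is a vertex, so $n\ne2$ and both are vertices. Hence $y$ is the lower end of $e$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{linear}, we may assume $\tilde\Omega=\Omega$ and $\tilde q=q$. Put $b=a-\tilde a$. For an edge $e$ with upper end $p$, let $\Delta_e$ be the set $\Delta$ of Section \ref{lin} with $\lambda$ equal to the length of $e$. These sets cover $\mathcal D$. We prove that $b=0$ on $\Delta_e$, assuming this for all edges above $e$.

Let $v$ be a pulse sent to $p$ with $h(p)<s<T-h(p)$. Let $z=w-\tilde w$ be the difference of the corresponding cubic terms in \eqref{linearize}. Then
\[
Pz=bv^3,\qquad z|_\Gamma=0,\qquad\partial z|_{\Gamma_0}=0\qquad\text{for }t\le T.
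\]
Let $x$ be strictly above $p$. Since $h(x)<s-d(x,p)$ by \eqref{height}, we have $v(x,t)=0$ for $t\le h(x)$ by \eqref{support}. By the induction hypothesis, $b(x,t)=0$ for $h(x)\le t\le T-h(x)$. Therefore $Pz(x,t)=0$ for all $t\le T-h(x)$. Lemma \ref{down} now shows that the Cauchy data of $z$ at $p$ on $e$ vanish for $t\le T-h(p)$.

Next, remove all points strictly above $p$. On the remaining tree $p$ is a leaf, $z(p,t)=0$ for $t\le s$, and $Pz=0$ for $t\le s+d(x,p)$ by \eqref{support}. Proposition \ref{forward}(b) gives $z=0$ on $e$ for $t\le s+x$. Thus \eqref{over} holds with $m=3$ and $q_1=q$, and Proposition \ref{edge} yields $b=0$ on $\Delta_e$.
\end{proof}

\section{Direct problem}\label{direct}

The operator $\mathcal L=-\partial_x^2+q$ on $\cH^2$, with Dirichlet conditions on $\Gamma$, is self-adjoint and bounded below. Its form domain consists of the functions in $\cH^1$ that vanish on $\Gamma$. By the spectral theorem,
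\[
GF(t)=\int_0^t\frac{\sin\big((t-\tau)\sqrt{\mathcal L}\big)}{\sqrt{\mathcal L}}\,F(\tau)\,d\tau
\]
is the unique finite-energy solution of $Pw=F$ with zero initial and boundary values. The operator $G$ is bounded from $C([0,T];L^2)$ to $C([0,T];\cH^1)\cap C^1([0,T];L^2)$. Put
\[
Y=\{F\in C^1([0,T];L^2):F(0)=0\}.
\]
For $F\in Y$ we have $\partial_tGF=G\partial_tF$ and $\mathcal LGF=F-\partial_t^2GF$. Hence $G:Y\to X$ is bounded.

\begin{proof}[Proof of Proposition \ref{forward}]
(a) Let $g=\sum_{\gamma\in\Gamma}f_\gamma(t)\psi_\gamma(x)$, where $\psi_\gamma$ is smooth, equals $1$ near $\gamma$, and vanishes near the other vertices. Then $v=g-GPg$ is the solution. It is smooth in $t$ with values in $\cH^2$, because every $\partial_t^kPg$ belongs to $Y$, for every $T$.

(b) Differentiate the local energy
\[
E(t)=\int_{d(x,y)>t-s}\big((\partial_tz)^2+(\partial_xz)^2+z^2\big)\,dx
\]
and integrate by parts. The terms at the vertices vanish by the KN and boundary conditions. Each moving endpoint contributes $-(\partial_tz\pm\partial_xz)^2-z^2\le0$. So $E'\le CE$ almost everywhere, and $E(0)=0$ gives $E=0$.
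\end{proof}

\begin{proposition}\label{expansion}
Let $v$ be a wave and $f=v|_{\Gamma_0}$. For small $\varepsilon$, the finite-energy solution $u^{\varepsilon f}$ exists and is unique, and
\[
u^{\varepsilon f}=\varepsilon v-\varepsilon^3G(av^3)+O(\varepsilon^5)\quad\text{in }X.
\]
In particular, \eqref{linearize} holds.
\end{proposition}

\begin{proof}
Since $\cH^1\subset C(\Omega)$, the map $(u_1,u_2,u_3)\mapsto au_1u_2u_3$ is bounded from $X^3$ to $Y$. For small $\varepsilon$, the map $u\mapsto\varepsilon v-G(au^3)$ is therefore a contraction of the ball $\|u\|_X\le2|\varepsilon|\,\|v\|_X$. Its fixed point solves \eqref{eq} with boundary value $\varepsilon f$ and satisfies $u=\varepsilon v+O(\varepsilon^3)$. Substituting this into $G(au^3)$ gives the expansion.

Finite-energy solutions are bounded, so the difference $z$ of two of them solves $Pz=cz$ with a bounded function $c$ and zero data. It vanishes by the energy estimate and Gronwall's inequality. Finally, $u\mapsto\partial u|_{\Gamma_0}$ is bounded from $X$ to $C([0,T];\R^{\Gamma_0})$, which gives \eqref{linearize}.
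\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Avdonin and P. Kurasov, \emph{Inverse problems for quantum trees}, Inverse Probl. Imaging 2 (2008), 1--21.

\bibitem{ALLNO} S. Avdonin, M. Lassas, J. Lu, M. Nursultanov and L. Oksanen, \emph{An inverse problem for semilinear wave equations on metric tree graphs}, arXiv:2603.26170 (2026).

\bibitem{AN} S. Avdonin and S. Nicaise, \emph{Source identification for the wave equation on graphs}, C. R. Math. Acad. Sci. Paris 352 (2014), 907--912.

\bibitem{AZ} S. Avdonin and Y. Zhao, \emph{Leaf peeling method for the wave equation on metric tree graphs}, Inverse Probl. Imaging 15 (2021), 185--199.

\bibitem{BB} K. P. Bube and R. Burridge, \emph{The one-dimensional inverse problem of reflection seismology}, SIAM Rev. 25 (1983), 497--559.

\bibitem{GL} Q. Gu and T. Li, \emph{Exact boundary controllability for quasilinear wave equations in a planar tree-like network of strings}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2373--2384.

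\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LLPT} M. Lassas, T. Liimatainen, L. Potenciano-Machado and T. Tyni, \emph{Uniqueness and stability of an inverse problem for a semi-linear wave equation}, arXiv:2006.13193.

\bibitem{LWG} T. Li, K. Wang and Q. Gu, \emph{Exact Boundary Controllability of Nodal Profile for Quasilinear Hyperbolic Systems}, SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{SZ} Y. Sara\c{c} and E. Zuazua, \emph{Sidewise profile control of 1-d waves}, arXiv:2101.00473.

\bibitem{Sy} W. W. Symes, \emph{On the relation between coefficient and boundary values for solutions of Webster's horn equation}, SIAM J. Math. Anal. 17 (1986), 1400--1420.

\end{thebibliography}

\end{document}
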